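\documentclass[a4paper,reqno]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm,fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{ex}{Example}

\def\leq{\leqslant}
\def\geq{\geqslant}
\def\bbA{\mathbb{A}}
\def\bbC{\mathbb{C}}
\def\bbD{\mathbb{D}}
\def\bbP{\mathbb{P}}
\def\bbQ{\mathbb{Q}}
\def\bbZ{\mathbb{Z}}
\def\MA{\mathcal{A}}
\def\MB{\mathcal{B}}
\def\MF{\mathcal{F}}
\def\MG{\mathcal{G}}
\def\MH{\mathcal{H}}
\def\MK{\mathcal{K}}
\def\MM{\mathcal{M}}
\def\MO{\mathcal{O}}
\def\MP{\mathcal{P}}
\def\MQ{\mathcal{Q}}
\def\MU{\mathcal{U}}
\def\MV{\mathcal{V}}
\def\RR{\mathrm{R}}
\newcommand{\la}{\lambda}
\newcommand{\oF}{\overline{\mathcal{F}}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\bo}{\mathbf{0}}
\newcommand{\qg}{U_{q,t}(\ddot{\mathfrak{gl}}_1)}
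\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[]{The poles of the $R$-matrix of the quantum toroidal algebra for arbitrary parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garbali and Negu\c{t} proved that, for generic $q$ and $t$, the normalized $R$-matrix of $\qg$ on two Fock spaces has at most simple poles, which lie among the points $q^jt^{-i}$ with $i,j\geq 1$. We determine the exact order of every pole, in every degree, for all non-zero complex $q$ and $t$ (at roots of unity, the degenerate bosons are removed from the Fock space). The answer is given by the eigenvalues of a Macdonald operator at doubled partitions $2\la$, where $\la$ satisfies an explicit condition that detects complete intersections in the Hilbert scheme of points. The proof uses the decomposition theorem and the hard Lefschetz theorem on moduli spaces of rank 2 framed sheaves.
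\end{abstract}

\maketitle

\section{Introduction}

Let $\MF=\bbC[p_1,p_2,\dots]$, graded by $\deg p_r=r$, be the Fock representation of the quantum toroidal algebra $\qg$. The universal $R$-matrix, divided by its vacuum matrix coefficient, gives a degree-preserving solution of the Yang--Baxter equation:
\begin{equation}
\RR(u):\MF\otimes\MF\rightarrow\MF\otimes\MF
\end{equation}
Garbali and Negu\c{t} \cite[Theorem 1 and Corollary 1]{GN} studied this operator with $q$ and $t$ as indeterminates. They expressed it through a Macdonald operator whose eigenvalues, indexed by partitions, are:
\begin{equation}
\label{eqn:f}
f_\la(u)=\prod_{i\geq 1}\prod_{j=1}^{\la_i}\frac{u-q^{j-1}t^{1-i}}{u-q^{j}t^{-i}}
\end{equation}
and concluded that $\RR(u)$ is rational, with at most simple poles. In degree $\leq N$, these lie among the points $q^jt^{-i}$ with $i,j\geq 1$ and $ij\leq N$.

The situation changes when $q$ and $t$ are numbers which satisfy a multiplicative relation. The operator $\RR(u)$ still makes sense (Lemma \ref{lem:integral}), but Macdonald polynomials may not, and Macdonald operators acquire Jordan blocks. Poles can then disappear, or merge into poles of higher order. For example, if $qt=1$ and $q$ is generic, then $\RR(u)$ has a double pole at $u=q^3$ in degree 2, although the functions \eqref{eqn:f} with $|\la|\leq 2$ only have simple poles. The purpose of this paper is to find the exact denominator of $\RR(u)$ for all $q,t\in\bbC^*$.

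At roots of unity, the Heisenberg commutator $r\frac{1-q^r}{1-t^r}$ degenerates for certain $r$. We remove the corresponding bosons by passing to the \emph{reduced Fock space}:
\begin{equation}
\label{eqn:reduced}
\oF=\MF'/\MF'',\qquad \MF'=\bbC[p_r : t^r\neq 1],\qquad \MF''=\sum_{q^r=1,\ t^r\neq 1}p_r\MF'
\end{equation}
Thus $\oF=\MF$ unless $q$ or $t$ is a root of unity. We will see that $\RR(u)$ always acts on $\oF\otimes\oF$. Write $\pol_w f$ for the order of the pole of a function $f(u)$ at $u=w$, a zero being counted as a pole of negative order.

\begin{defn}
\label{def:admissible}
Let $w\in\bbC^*$. A partition $\la$ is called $w$-admissible if:
\begin{equation}
\label{eqn:admissible}
q^{\la_i+\la_{i+1}}t^{-i}=w\qquad\text{for all }i\geq 1\text{ such that }\la_i>\la_{i+1}
\end{equation}
It is called restricted if all the differences $\la_i-\la_{i+1}$ are smaller than the multiplicative order of $q$ (this is no condition unless $q$ is a root of unity).
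\end{defn}

\begin{thm}
\label{thm:main}
Let $q,t,w$ be arbitrary non-zero complex numbers, and let $N\geq 0$. On the degree $\leq N$ part of $\oF\otimes\oF$, the order of the pole of $\RR(u)$ at $u=w$ is exactly:
\begin{equation}
\label{eqn:m}
m_N(w)=\max\Big\{\pol_w f_{2\la}\ :\ \la\text{ is restricted and $w$-admissible},\ |\la|\leq N\Big\}
\end{equation}
where $2\la=(2\la_1,2\la_2,\dots)$.
\end{thm}

The empty partition is allowed in \eqref{eqn:m}, so $m_N(w)\geq 0$, and order 0 means that there is no pole. Our second result concerns the full Fock space, and evaluates \eqref{eqn:m} in closed form away from roots of unity. Put:
$$
D_N(w)=\#\{(i,j)\ :\ i,j\geq 1,\ ij\leq N,\ q^jt^{-i}=w\}
$$

\begin{thm}
\label{thm:closed}
Let $M_N(w)$ be the order of the pole of $\RR(u)$ at $u=w$ on the degree $\leq N$ part of $\MF\otimes\MF$. Then $m_N(w)\leq M_N(w)\leq D_N(w)$, and the following hold, where $a,b$ denote positive integers.

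\begin{enumerate}
\item[(a)] If $q,t$ satisfy no multiplicative relation, or if exactly one of them is a root of unity, then $M_N(w)=D_N(w)$.

\item[(b)] Suppose that the relations between $q$ and $t$ are generated by $q^a=t^b$. Then $M_N(w)=1$ if $D_N(w)>0$ and $w\notin\{q^k,t^{-k}\}_{k\geq 0}$, and $M_N(w)=0$ otherwise.

\item[(c)] Suppose that the relations are generated by $q^at^b=1$. Write a possible pole as $w=q^{j_0+(d-1)a}t^{-i_0}$ with $1\leq j_0\leq a$, $1\leq i_0\leq b$ and $d\geq 1$. Set $\alpha=j_0/a$, $\beta=i_0/b$, $\sigma=d-1+\alpha+\beta$ and:
$$
s_{2e+1}=e+\min(\alpha,\beta),\qquad s_{2e+2}=e+\min(1,\alpha+\beta)\qquad\text{for } e\geq 0
$$
Then $M_N(w)$ is the number of $k\in\{1,\dots,d\}$ such that $ab\,s_k(\sigma-s_k)\leq N$.

\item[(d)] If $q,t$ are roots of unity of the same order, then $M_N(w)=m_N(w)$.
\end{enumerate}
\end{thm}

In particular, away from roots of unity, all poles are simple if and only if $q^at^b\neq 1$ for all $a,b\geq 1$. Otherwise, poles of every order occur. Theorem \ref{thm:main} has no exceptions, but Theorem \ref{thm:closed} leaves out one case, namely the unreduced space $\MF$ when $q$ and $t$ are roots of unity of different orders. There we only have bounds (see Proposition \ref{prop:different}).

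Let us place these results among earlier work. The starting point of our proof is the formula of \cite{GN}, which builds on \cite{FHHSY, R-matrix}; a recursive computation of $\RR(u)$ was given in \cite{GdG}. In the cohomological limit, the $R$-matrix is the reflection operator of the Virasoro algebra, and it is closely tied to the Kac determinant \cite{MO, LV}. From this point of view, the generic case of Theorem \ref{thm:closed}(a) is to be expected, while (b) and (c) are counterparts of the Feigin--Fuchs theory \cite{FF} (see \cite{Y} for Jantzen filtrations over the deformed Virasoro algebra). We are not aware of an earlier formula for the orders of the poles of $\RR(u)$ at non-generic parameters.

Our method is geometric. We write the polar coefficients of $\RR(u)$ as intersection numbers on fixed loci in Hilbert schemes, and transport them to the moduli space of rank 2 framed sheaves. The decomposition theorem bounds the order of the pole in terms of the dimensions of certain families of complete intersections, and the hard Lefschetz theorem shows that the bound is attained. The idea of studying singularities of $R$-matrices through perverse sheaves on fixed loci of quiver varieties is found, for quantum loop algebras, in the work of Fujita \cite{Fu} and Fujita--Hernandez \cite{FH}, where hard Lefschetz also plays a key role. The link with intersection forms on fibers goes back to de Cataldo and Migliorini \cite{dCM}. We will not need to identify $\RR(u)$ with the $R$-matrix of stable envelopes.

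The paper is organized as follows:

\begin{itemize}
\item In Section \ref{sec:Fock}, we specialize the parameters and reduce the problem to a Macdonald operator
\item In Section \ref{sec:Hilb}, we pass to Hilbert schemes and explain where the partitions $2\la$ come from
\item In Section \ref{sec:rank 2}, we study rank 2 sheaves and prove Theorem \ref{thm:main}
\item In Section \ref{sec:computing}, we prove Theorem \ref{thm:closed} and give examples
\end{itemize}

\section{The Fock space and Macdonald operators}
\label{sec:Fock}

\subsection{Partitions}

We set $q_1=q$, $q_2=t^{-1}$ and $\hbar=q_1q_2$. The box $\square=(i,j)$ of a partition $\la$ lies in row $i$ and column $j$. Its weight, arm and leg are:
$$
\chi_\square=q_1^{j-1}q_2^{i-1},\qquad a(\square)=\la_i-j,\qquad l(\square)=\la'_j-i
$$
Thus $f_\la(u)=\prod_{\square\in\la}(u-\chi_\square)/(u-\hbar\chi_\square)$. Let $\la+(\ell^k)$ be the partition obtained by adding $\ell$ to each of the first $k$ parts of $\la$. If $q_1$ is a root of unity of order $\ell$, then the product over the new boxes telescopes:
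\begin{equation}
\label{eqn:telescope}
f_{\la+(\ell^k)}(u)=f_\la(u)\cdot\frac{u^\ell-1}{u^\ell-q_2^{k\ell}}
\end{equation}

\subsection{The formula of Garbali and Negu\c{t}}

For the moment, let $q,t$ be indeterminates. We regard $\MF$ as the ring of symmetric functions, with $p_r$ the power sums and $P_\la$ the Macdonald polynomials \cite[Chapter VI]{Mac}. Define the operator $F(u)$, and its coefficients $Y_{\mu,\nu}(u)$, by:
\begin{equation}
\label{eqn:F}
F(u)P_\la=f_\la(u)P_\la,\qquad F(u)=\sum_{|\mu|=|\nu|}Y_{\mu,\nu}(u)\,p_\mu\partial_\nu
\end{equation}
where $\partial_r=\partial/\partial p_r$, and $p_\mu,\partial_\nu$ are products over the parts of $\mu,\nu$. Evaluating on $p_\nu$ and using induction on $|\nu|$, one sees that the $Y_{\mu,\nu}$ with $|\nu|\leq N$ have the same $\bbQ$-span as the matrix coefficients of $F(u)$ in degree $\leq N$. Here and below, matrices are written in the basis $\{p_\mu\}$.

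Let $\kappa=(t/q)^{1/2}$. The bosons of \cite{GN} are $a_{-r}=p_r$ and $a_r=r\frac{1-q^r}{1-t^r}\partial_r$. In this notation, \cite[Lemma 1, Propositions 2 and 3]{GN} state that:
\begin{equation}
\label{eqn:GN}
\RR(u)=\left(\sum_{\mu,\nu}Y_{\mu,\nu}(u)\prod_{r\in\mu}(1\otimes p_r-\kappa^rp_r\otimes 1)\prod_{r\in\nu}(1\otimes\partial_r-\kappa^r\partial_r\otimes 1)\right)K
\end{equation}
where $K=\exp\big(\sum_{r>0}(\kappa^r-\kappa^{-r})\partial_r\otimes p_r\big)\kappa^{-\deg}$ is invertible and independent of $u$.

\subsection{Specializing the parameters}

We recall that the integral form $J_\la=P_\la\prod_{\square\in\la}(1-q^{a(\square)}t^{l(\square)+1})$ has coefficients in $\bbZ[q,t]$ in the monomial basis (see for instance \cite{Ha1}).

\begin{lem}
\label{lem:integral}
In degree $\leq N$, the matrix of $F(u)\prod_{ij\leq N}(u-q^jt^{-i})$ has entries in $\bbQ[q^{\pm1},t^{\pm1},u]$.
\end{lem}

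\begin{proof}
Let $\Delta_r$ act on $P_\la$ by $\sum_{\square\in\la}\chi_\square^r$. In $n\geq N$ variables, Macdonald's difference operators preserve the symmetric polynomials over $\bbQ[q,t]$, and their eigenvalues are the elementary symmetric functions of the $q^{\la_i}t^{n-i}$ \cite[VI.3 and VI.4]{Mac}. Since:
$$
(1-q^r)\sum_{\square\in\la}\chi_\square^r=\sum_{i=1}^n(1-q^{r\la_i})t^{r(1-i)}
$$
the entries of $(1-q^r)\Delta_r$ are Laurent polynomials. On the other hand, the $P_\la$ are unitriangular in the monomial basis, and their denominators are coprime to $1-q^r$. Hence the entries of $\Delta_r$ are Laurent polynomials. The coefficients of the expansion of $F(u)$ in $u^{-1}$ are polynomials in $\hbar$ and the $\Delta_r$, and the operator in the statement is polynomial in $u$ by \eqref{eqn:f}. The Lemma follows.
\end{proof}

Therefore $F(u)$ and \eqref{eqn:GN} may be specialized to any $q,t\in\bbC^*$, with either choice of $\kappa$. These specializations are the operators we study. Their poles at $u=w$ have order at most $D_N(w)$ in degree $\leq N$.

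\subsection{The reduced Fock space}

Let $\theta$ be the ring endomorphism $p_r\mapsto(1-t^r)p_r$. For indeterminate parameters, the modified Macdonald polynomials are given by $\theta(\widetilde H_\la)=t^{-\sum(i-1)\la_i}J_\la$, so $\widetilde F(u)=\theta^{-1}F(u)\theta$ acts on $\widetilde H_\la$ by $f_\la(u)$. Consider the scalar product:
$$
\langle p_\mu,p_\nu\rangle_*=\delta_{\mu,\nu}\,z_\mu\prod_{r\in\mu}(-1)^{r-1}(1-q_1^r)(1-q_2^r)
$$
where $z_\mu$ is the usual positive integer. It is shown in \cite{GHT} that:
\begin{equation}
\label{eqn:norm}
\langle\widetilde H_\la,\widetilde H_\mu\rangle_*=\delta_{\la,\mu}\prod_{\square\in\la}\big(q_1^{a(\square)}-q_2^{l(\square)+1}\big)\big(q_2^{l(\square)}-q_1^{a(\square)+1}\big)
\end{equation}
In particular, $\widetilde F(u)$ is self-adjoint. Lemma \ref{lem:integral} also holds for $\widetilde F(u)$, as will be clear from its $K$-theoretic description in Subsection \ref{sub:K-theory}, so this operator can be specialized as well.

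\begin{prop}
\label{prop:reduction}
Let $q,t\in\bbC^*$. Then $F(u)$ acts on $\oF$ and $\RR(u)$ acts on $\oF\otimes\oF$. In degree $\leq N$, the operators $\RR(u)$ and $F(u)$ have poles of the same order at any point, both on the full and on the reduced spaces. In the reduced case, this is the largest order of a pole of the functions:
\begin{equation}
\label{eqn:form}
\langle G,\widetilde F(u)G'\rangle_*\qquad\text{with }\deg G=\deg G'\leq N
\end{equation}
\end{prop}

\begin{proof}
The radical of the specialized scalar product is the ideal generated by the $p_r$ with $q^r=1$ or $t^r=1$. It is preserved by $\widetilde F(u)$, and it contains the kernel of $\theta$. Moreover, $\theta$ has image $\MF'$ and maps the radical onto $\MF''$. Since $F(u)\theta=\theta\widetilde F(u)$, the operator $F(u)$ preserves $\MF'$ and $\MF''$, and its matrix coefficients on $\oF$ are the functions \eqref{eqn:form}.

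Put $Y_\nu=\sum_\mu Y_{\mu,\nu}p_\mu$. Applying \eqref{eqn:F} to $p_\nu$, we find by induction on $|\nu|$ that $p_\nu\in\MF'$ implies $Y_\nu\in\MF'$, and that $p_\nu\in\MF''$ implies $Y_\nu\in\MF''$. Hence \eqref{eqn:GN} preserves $\MF'\otimes\MF'$ and $\MF''\otimes\MF'+\MF'\otimes\MF''$. The induced operators on the reduced spaces are given by \eqref{eqn:F} and \eqref{eqn:GN}, in which we keep only the indices $r$ with $q^r\neq 1\neq t^r$.

In either setting, the matrix coefficients of $\RR(u)K^{-1}$ in degree $\leq N$ are linear combinations of the $Y_{\mu,\nu}$ with $|\nu|\leq N$. Conversely, the vacuum expectation of $\RR(u)K^{-1}$ in the first tensor factor is $F(u)$. So the orders of the poles agree.
\end{proof}

\section{Hilbert schemes and complete intersections}
\label{sec:Hilb}

Homology, cohomology and constructible sheaves will have complex coefficients.

\subsection{Equivariant $K$-theory}
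\label{sub:K-theory}

Let $T=\bbC^*\times\bbC^*$ act on $\bbC[x,y]$ so that $x,y$ have weights $q_1,q_2$. The Hilbert scheme $\Hilb_n$ of colength $n$ ideals carries the tautological bundle $\MV$, with fibers $\bbC[x,y]/I$. At the fixed point $I_\la=(x^{\la_1},x^{\la_2}y,\dots)$, the characters of $\MV$ and of the tangent space are \cite{Nak}:
\begin{equation}
\label{eqn:tangent}
\sum_{\square\in\la}\chi_\square\qquad\text{and}\qquad\sum_{\square\in\la}\Big(q_1^{-a(\square)-1}q_2^{l(\square)}+q_1^{a(\square)}q_2^{-l(\square)-1}\Big)
\end{equation}
Let $\Hilb_{n,\bo}$ be the projective subvariety of ideals supported at the origin. The derived equivalence of Bridgeland--King--Reid and Haiman \cite{BKR, Ha1, Ha2} identifies $K^T(\Hilb_{n,\bo})$ with the module of degree $n$ symmetric functions over $\bbZ[q_1^{\pm1},q_2^{\pm1}]$, in such a way that the skyscraper sheaf at $I_\la$ corresponds to $\widetilde H_\la$. Hence $\widetilde F(u)$, expanded in $u^{-1}$, is the operator of tensoring with:
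$$
f(\MV,u)=\frac{\wedge^\bullet(\MV/u)}{\wedge^\bullet(\hbar\MV/u)},\qquad\text{where }\wedge^\bullet=\sum_i(-1)^i\wedge^i
$$
Furthermore, we have:
\begin{equation}
\label{eqn:euler}
\langle G,\widetilde F(u)G'\rangle_*=\chi_T\Big(\Hilb_n,\ G\otimes G'\otimes\det\MV\otimes f(\MV,u)\Big)
\end{equation}
Indeed, it suffices to check this for skyscraper sheaves, where it follows by comparing \eqref{eqn:norm} with \eqref{eqn:tangent}.

\subsection{Fixed loci}

From now on $q_1,q_2,w$ are non-zero complex numbers, and $g=(q_1,q_2)\in T$. By a weight we will mean an eigenvalue of $g$. Let $X$ be a connected component of the smooth variety $\Hilb_n^g$, and put $X_\bo=X\cap\Hilb_{n,\bo}$. Two summands of $\MV|_X$ will matter:
$$
\MA=\text{the part of weight }w/\hbar,\qquad\MB=\text{the part of weight }w
$$
If $I_\la\in X$, then $\rk\MA-\rk\MB=\pol_wf_\la$ and $\dim X=d^+(\la)+d^-(\la)$, where:
$$
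d^+(\la)=\#\{\square\in\la : q_1^{a(\square)+1}=q_2^{l(\square)}\},\qquad d^-(\la)=\#\{\square\in\la : q_1^{a(\square)}=q_2^{l(\square)+1}\}
$$

We regard points of $\Hilb_{n,\bo}$ as ideals in $\hO=\bbC[[x,y]]$, and attach to such an ideal the partition:
\begin{equation}
\label{eqn:type}
\la_i(I)=\dim\ \hO\big/\big((I:y^{i-1})+(y)\big)
\end{equation}
The ideals with $\la(I)=\la$ form the Bia\l ynicki-Birula cell of $I_\la$, for a cocharacter which gives $x$ a positive degree and $y$ a much larger one \cite{BB, ES}. This cell is $T$-equivariantly isomorphic to the sum of the tangent weight spaces $q_1^{-a(\square)-1}q_2^{l(\square)}$ with $l(\square)>0$. Taking fixed points, we obtain a paving of the varieties $X_\bo$ by affine spaces $C_\la$, with:
\begin{equation}
\label{eqn:cell}
\dim C_\la=d^+(\la)-d^0(\la),\qquad d^0(\la)=\#\{\square\in\la : l(\square)=0,\ q_1^{a(\square)+1}=1\}
\end{equation}

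\subsection{Poles and intersection numbers}

Let $\pr:\bbP_X\rightarrow X$ be the projective bundle of pairs $(I,\xi)$, where $\xi\in\MA^\vee|_I$ is a non-zero functional, up to scale. The line bundle $\MO(1)$ is a quotient of $\MA$, and we write $h=c_1(\MO(1))$.

\begin{prop}
\label{prop:numbers}
The order of the pole in Theorem \ref{thm:main} is the largest $k\geq 1$ such that:
\begin{equation}
\label{eqn:numbers}
\int_{\bbP_X}\pr^*\eta\cdot\pr^*\eta'\cdot c_{\mathrm{top}}\big(\MB\otimes\MO(-1)\big)\cdot h^{k-1}\neq 0
\end{equation}
for some $n\leq N$, some component $X\subset\Hilb_n^g$ and some $\eta,\eta'\in H_*(X_\bo)$. It is 0 if there is no such $k$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:reduction}, we must evaluate \eqref{eqn:euler} at $g$. By the localization theorem \cite{Th}, the push-forward $\bigoplus_XK^T(X_\bo)\rightarrow K^T(\Hilb_{n,\bo})$ becomes an isomorphism after localizing at the maximal ideal of $g$. So we may assume that $G$ and $G'$ are pushed forward from $X_\bo$, with the same $X$ for both (otherwise the result is 0). The self-intersection formula for $X\subset\Hilb_n$ and the Riemann--Roch theorem with supports \cite{BFM} turn \eqref{eqn:euler} into:
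$$
\int_X\eta\cdot\eta'\cdot\varepsilon\cdot\mathrm{ch}_g\,f(\MV,u)
$$
Here $\mathrm{ch}_g$ is the sum of the Chern characters of the eigensheaves of $g$, multiplied by the eigenvalues. The classes $\eta,\eta'\in H^*(X,X\setminus X_\bo)=H_*(X_\bo)$ are $\mathrm{ch}_gG$ and $\mathrm{ch}_gG'$. Such classes span $H_*(X_\bo)$, as one sees from the structure sheaves of the closures of the cells. The factor $\varepsilon\in H^*(X)$ collects the Todd class and the contributions of $\det\MV$ and of the conormal bundle. It is invertible, since the weight 1 does not occur in the conormal bundle.

Put $u=we^s$, and let $\mathsf a_i$ and $\mathsf b_j$ be the Chern roots of $\MA$ and $\MB$. Up to a unit of $H^*(X)[[s]]$, the class $\mathrm{ch}_g\,f(\MV,u)$ equals:
\begin{equation}
\label{eqn:ratio}
\frac{\prod_j(s-\mathsf b_j)}{\prod_i(s-\mathsf a_i)}
\end{equation}
Since $H_*(X_\bo)$ is an $H^*(X)$-module, units do not affect the largest order of a pole as $\eta,\eta'$ vary. By the projective bundle formula, the coefficient of $s^{-k}$ in \eqref{eqn:ratio} is $\pr_*\big(h^{k-1}\prod_j(h-\mathsf b_j)\big)$ for all $k\geq 1$. This gives \eqref{eqn:numbers} up to sign.
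\end{proof}

\subsection{Complete intersections}

A functional on $\bbC[x,y]/I$ is called \emph{non-degenerate} if it does not vanish on any non-zero ideal. Let $X^\circ\subset X$ be the open set of ideals which admit a non-degenerate functional $\xi\in\MA^\vee|_I$.

If $I\in X_\bo$ and $n>0$, this condition says that the socle of $\hO/I$ is a line of weight $w/\hbar$. The socle, twisted by $\hbar$, is $\mathrm{Tor}_2(\hO/I,\bbC)$, whose dimension is one less than the number of generators of $I$. Therefore $I\in X^\circ$ if and only if:
\begin{equation}
\label{eqn:ci}
I=(\phi,\psi),\quad\text{where $\phi,\psi\in\hO$ are eigenvectors whose weights have product }w
\end{equation}
For homogeneous ideals, the following question was settled in \cite{AIK}. Our argument is an equivariant form of the classical algorithm for intersection multiplicities of plane curves \cite[Section 3.3]{Ful}.

\begin{lem}
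\label{lem:ci}
The cell $C_\la\subset X$ meets $X^\circ$ if and only if $\la$ is $w$-admissible.
\end{lem}

\begin{proof}
We use induction on the number of rows, for all $w$ at once. The empty partition is trivial.

Let $I\in C_\la$ be as in \eqref{eqn:ci}. We may assume that $\phi(x,0)$ divides $\psi(x,0)$. After subtracting $\frac{\psi(x,0)}{\phi(x,0)}\phi$ from $\psi$, which does not change its weight, we may write $\psi=y\psi_1$. Then $\phi(x,0)$ vanishes to order $\la_1$, so $\phi$ has weight $q_1^{\la_1}$. Since $y$ does not divide $\phi$, we have $(I:y)=(\phi,\psi_1)$. This ideal has partition $(\la_2,\la_3,\dots)$, which is $w/q_2$-admissible by induction. This proves \eqref{eqn:admissible} for $i\geq 2$. If $\la_2<\la_1$, then $\psi_1(x,0)$ vanishes to order $\la_2$, so $\psi_1$ has weight $q_1^{\la_2}$ and $w=q_1^{\la_1+\la_2}q_2$.

Conversely, let $\la$ be $w$-admissible. If $\la_2=0$, take $I=(x^{\la_1},y)$. Otherwise, induction gives an ideal $I'=(\phi',\psi')$ with partition $(\la_2,\la_3,\dots)$, such that the product of the weights is $w/q_2$. As above, we may assume that $y$ divides $\psi'$ and that $\phi'(x,0)$ has order $\la_2$. If $\la_1=\la_2$, take $I=(\phi',y\psi')$. If $\la_1>\la_2$, then $\psi'$ has weight $q_1^{\la_1}$ by \eqref{eqn:admissible}, and we take:
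$$
I=(\psi'+x^{\la_1-\la_2}\phi',\ y\phi')
$$
In both cases $(I:y)=I'$ and $\la_1(I)=\la_1$, and \eqref{eqn:ci} holds.
\end{proof}

\subsection{The doubled partition}

For any partition $\la$, with $I_\la\in X$, define:
\begin{equation}
\label{eqn:delta lambda}
\delta(\la)=2\dim C_\la-\dim X+\rk\MA-\rk\MB=d^+(\la)-d^-(\la)-2d^0(\la)+\pol_wf_\la
\end{equation}

\begin{lem}
\label{lem:double}
If $\la$ is $w$-admissible, then $\delta(\la)=\pol_wf_{2\la}-2d^0(\la)\leq m_{|\la|}(w)$. If $\la$ is also restricted, then $d^0(\la)=0$.
\end{lem}

\begin{proof}
Let $\square=(i,j)\in\la$ and $k=\la'_j$, so that $\la_{k+1}<j\leq\la_k$. Reflecting $j$ in this interval, we set:
$$
\square^*=(i,\ \la_i+\la_k+\la_{k+1}+1-j)
$$
The map $\square\mapsto\square^*$ is a bijection from $\la$ to $2\la\setminus\la$. Condition \eqref{eqn:admissible} for the row $k$ gives:
$$
\hbar\chi_{\square^*}=w\,q_1^{a(\square)+1}q_2^{-l(\square)},\qquad\chi_{\square^*}=w\,q_1^{a(\square)}q_2^{-l(\square)-1}
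$$
Hence $d^+(\la)-d^-(\la)=\pol_w(f_{2\la}/f_\la)$, which proves the formula for $\delta(\la)$.

If $q_1$ has infinite order then $d^0(\la)=0$, and if it has order $\ell$ then $d^0(\la)=\sum_i\lfloor(\la_i-\la_{i+1})/\ell\rfloor$. This settles the case of restricted partitions. Any other $w$-admissible $\la$ has the form $\mu+(\ell^k)$, where $\mu$ is again $w$-admissible and $d^0(\la)=d^0(\mu)+1$. Applying \eqref{eqn:telescope} twice gives $\pol_wf_{2\la}\leq\pol_wf_{2\mu}+2$. So $\delta(\la)\leq\delta(\mu)$, and the inequality follows by induction.
\end{proof}

At roots of unity, an invariant ideal need not be supported at the origin. For an effective zero-cycle $z$ of degree $n$ on $\bbA^2$, let $X^\circ_z\subset X^\circ$ be the set of ideals with support cycle $z$. We write $\bo$ for a cycle concentrated at the origin. Define:
$$
\delta(X,z)=2\dim X^\circ_z-\dim X+\rk\MA-\rk\MB
$$
with the value $-\infty$ if $X_z^\circ$ is empty.

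\begin{prop}
\label{prop:dimension}
If the origin has multiplicity $n_0$ in $z$, then $\delta(X,z)\leq m_{n_0}(w)$. If $\la$ is restricted and $w$-admissible and $I_\la\in X$, then $\delta(X,\bo)\geq\pol_wf_{2\la}$.
\end{prop}

\begin{proof}
Since $X^\circ$ is open, Lemma \ref{lem:ci} shows that $\delta(X,\bo)$ is the maximum of $\delta(\la)$ over the $w$-admissible $\la$ with $I_\la\in X$. By Lemma \ref{lem:double}, this proves both claims for $z=\bo$.

In general, choose a point in each $g$-orbit in the support of $z$. If the orbit has $k$ elements, then the part of an invariant ideal along this orbit is determined by a $g^k$-invariant ideal at the chosen point. The translation of this point to the origin commutes with $g^k$. So the invariant ideals with cycle $z$ are paved by products of cells, with one factor for each orbit, where the factor is taken for the parameters $(q_1^k,q_2^k)$.

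The tangent space and the fiber of $\MV$ are direct sums, over the orbits, of representations induced from $g^k$. By Frobenius reciprocity, $\dim X$, $\rk\MA$ and $\rk\MB$ are the sums of the corresponding local numbers for the parameters $(q_1^k,q_2^k,w^k)$. Thus $\delta(X,z)$ is a sum of local terms \eqref{eqn:delta lambda}, for some product of cells which meets $X^\circ$. A non-degenerate functional stays non-degenerate on the local ring at the origin, so the term at the origin is at most $m_{n_0}(w)$.

For any other orbit, $q_1^k=1$ or $q_2^k=1$. We are free to exchange $x$ and $y$ when paving this factor, so it remains to show that $\delta(\la)\leq 0$ for all $\la$ when $q_1=1$. A column of height $c$ then contributes:
$$
\#\{0\leq l<c : q_2^l=1\}-\#\{1\leq l\leq c : q_2^l=1\}\leq 1
$$
to $d^+-d^-$, exactly 1 to $d^0$, and at most 1 to $\pol_wf_\la$ by \eqref{eqn:telescope}. Its contribution to $\delta(\la)$ is at most 0.
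\end{proof}

\section{Rank 2 sheaves and the poles of the $R$-matrix}
\label{sec:rank 2}

In this Section we fix $n\geq 1$ and abbreviate $m_n=m_n(w)$.

\subsection{The moduli space}

We recall some standard facts from \cite[Chapters 2 and 3]{Nak} and \cite[Section 2]{NY}. Consider $n\times n$ matrices $B_1,B_2$, vectors $v_1,v_2$ and covectors $\xi_1,\xi_2$ such that:
$$
[B_1,B_2]=v_1\xi_1+v_2\xi_2
$$
The moduli space $\MM_n$ of rank 2 framed sheaves on $\bbP^2$ is the smooth variety of such data, modulo $GL_n$, for which $v_1,v_2$ generate $\bbC^n$ under $B_1,B_2$. The open set $\MM_n^\reg$ of locally free sheaves consists of the data for which, in addition, no non-zero invariant subspace is killed by both $\xi_1$ and $\xi_2$.

Let $\MU_n$ be the affine quotient by $GL_n$ of the set of all data. Its coordinate ring is generated by the functions $\mathrm{tr}\,M$ and $\xi_iMv_j$, where $M$ runs over the monomials in $B_1,B_2$. There is a projective morphism:
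\begin{equation}
\label{eqn:uhlenbeck}
\MM_n\rightarrow\MU_n=\bigsqcup_{n'\leq n}\MM^\reg_{n'}\times\mathrm{Sym}^{n-n'}\bbA^2,\qquad E\mapsto\big(E^{\vee\vee},\ \supp E^{\vee\vee}/E\big)
\end{equation}
which is an isomorphism over $\MM_n^\reg$. A point $(E',z'')$ on the right is represented by the direct sum of the datum of $E'$ and a pair of diagonal matrices with joint spectrum $z''$.

Let $\MM\subset\MM_n$ and $\MU\subset\MU_n$ be the fixed loci of the automorphism:
$$
\gamma:(B_1,B_2,v_1,v_2,\xi_1,\xi_2)\mapsto(q_1B_1,\ q_2B_2,\ v_1,\ wv_2,\ \hbar\xi_1,\ \hbar w^{-1}\xi_2)
$$
The variety $\MM$ is smooth. At a point of $\MM$, the space $\bbC^n$ is graded by weights, which $B_i$ multiplies by $q_i$. The vectors $v_1,v_2$ have weights $1,w$, and $\xi_2$ is supported in weight $w/\hbar$.

\subsection{The quotient by the framing torus}

Let $\bbC^*$ act by $(v_2,\xi_2)\mapsto(s^{-1}v_2,s\xi_2)$. Its fixed points in $\MM$ are the direct sums of two $g$-invariant ideal sheaves. Since \eqref{eqn:uhlenbeck} is proper and surjective, its fixed locus in $\MU$ is:
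$$
\Sigma=(\mathrm{Sym}^n\bbA^2)^g
$$
The ring $\bbC[\MU]$ is now graded: the generators $\xi_2Mv_1$ have degree $1$, the generators $\xi_1Mv_2$ have degree $-1$, and the others have degree 0. Let $\MU^+\subset\MU$ and $\MM^+\subset\MM$ be the open sets where some generator of degree 1 is non-zero. On these sets $\bbC^*$ acts freely, and local slices are obtained by setting such a generator equal to 1. We get projective morphisms:
$$
\tW=\MM^+/\bbC^*\ \xrightarrow{\ \pi\ }\ W=\MU^+/\bbC^*=\mathrm{Proj}\bigoplus_{k\geq 0}\bbC[\MU]_k\ \xrightarrow{\ \rho\ }\ \mathrm{Spec}\,\bbC[\MU]_0
$$
Here $\tW$ is smooth, the line bundle $\MO(1)$ on $W$ is $\rho$-ample, and $\Sigma$ is a closed subset of $\mathrm{Spec}\,\bbC[\MU]_0$. We write $h=c_1(\MO(1))$ and $W_z=\rho^{-1}(z)$. Let $W^\reg\subset W$ be the open set where $n'=n$ in \eqref{eqn:uhlenbeck}; over it, $\pi$ is an isomorphism.

By a \emph{piece} of $W$ we mean a connected component of the set of points $(E',z'')$ with a given cycle $z''$. Pieces are smooth and locally closed. For a component $X\subset\Hilb_{n'}^g$ and a cycle $z'$, let $\bbP^\circ_{X,z'}\subset\bbP_X$ be the set of pairs $(I,\xi)$ such that $I$ has cycle $z'$ and $\xi$ is non-degenerate.

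\begin{lem}
\label{lem:geometry}
The following statements hold.

\begin{enumerate}
\item The varieties $\bbP_X$ for $X\subset\Hilb_n^g$ are disjoint closed subvarieties of $\tW$, compatibly with $\MO(1)$. The normal bundle of $\bbP_X$ is $\MB\otimes\MO(-1)$.

\item The map $\rho$ is injective over the complement of $\Sigma$. For $z\in\Sigma$, the fiber $W_z$ is the finite disjoint union of the locally closed sets:
\begin{equation}
\label{eqn:Z}
Z=\bbP^\circ_{X,z'}\times\{z''\},\qquad z=z'+z''
\end{equation}
Each non-empty $Z$ is closed in a piece $O$, and $2\dim Z-\dim O=\delta(X,z')-1$.

\item Over each piece, $\pi$ is a topologically locally trivial fibration, possibly with empty fibers.
\end{enumerate}
\end{lem}

\begin{proof}
(1) On the locus $v_2=0$ in $\MM_n$, the vector $v_1$ is cyclic, which forces $\xi_1=0$ \cite[Chapter 2]{Nak}. So this locus is the total space of $\MV^\vee$ over $\Hilb_n$, with fiber coordinate $\xi_2$. The section $v_2$ of the tautological bundle vanishes transversally along it, because the differential of $[B_1,B_2]-v_1\xi_1$ in the variables $B_1,B_2,\xi_1$ is already surjective. Indeed, a matrix orthogonal to its image commutes with $B_1,B_2$ and kills $v_1$, hence is zero. Transversality is preserved by taking $\gamma$-fixed points. After dividing by $\bbC^*$, the locus $v_2=0$ becomes $\bigsqcup_X\bbP_X$, and $v_2$ becomes a section of the weight $w$ part of the tautological bundle, twisted by $\MO(-1)$.

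(2) A fiber of $\MU\rightarrow\mathrm{Spec}\,\bbC[\MU]_0$ contains a unique closed orbit, which lies in the closure of every orbit in the fiber. Outside $\Sigma$ this orbit is one-dimensional, so it is the whole fiber.

Now let $(E',z'')\in\MU^+$ lie over $z\in\Sigma$. The degree 0 functions $\xi_iMv_i$ and $(\xi_2Mv_1)(\xi_1M'v_2)$ vanish at this point, because they vanish at $z$. Hence all $\xi_1Mv_j$ and all $\xi_iMv_2$ vanish. By the two conditions which define $\MM^\reg_{n'}$, we get $\xi_1=0$ and $v_2=0$. So $E'$ is a pair $(I,\xi_2)$, and the second condition says precisely that $\xi_2$ is non-degenerate. Conversely, any such point lies over $z'+z''$, where $z'$ is the cycle of $I$. Finally, part (1) for $n'$ gives:
$$
\dim O=\dim X+\rk\MA+\rk\MB-1,\qquad\dim Z=\dim X_{z'}^\circ+\rk\MA-1
$$

(3) The fiber over $(E',z'')$ is the variety of $\gamma$-invariant quotients of $E'$ with support cycle $z''$. It only depends on the restriction of $E'$ to a fixed infinitesimal neighborhood of $\supp z''$. As $E'$ varies in a local slice, these restrictions form a family of equivariant locally free modules over a finite scheme. Such a family is locally trivial, because the closure of the group generated by $\gamma$ is diagonalizable.
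\end{proof}

\subsection{Vanishing of cohomology with supports}

We will use the following two theorems from \cite[Section 6.2]{BBD}. Under a projective morphism, the direct image of an intersection cohomology complex with constant coefficients is a direct sum of shifts of simple perverse sheaves (the decomposition theorem). Moreover, the $j$-th power of a relatively ample class maps its perverse cohomology ${}^p\MH^{-j}$ isomorphically onto ${}^p\MH^{j}$ (the relative hard Lefschetz theorem).

Let $\MK=\pi_*\bbC_{\tW}[\dim\tW]$, the shift being taken on each component separately. It is isomorphic to its Verdier dual $\bbD\MK$, and we fix a decomposition:
\begin{equation}
\label{eqn:decomposition}
\MK=\MP\oplus\bigoplus_i\MP_i[r_i]
\end{equation}
Here $\MP=\bbD\MP$ is the intermediate extension of the constant perverse sheaf on $W^\reg$, and the $\MP_i$ are simple perverse sheaves supported outside $W^\reg$. For a locally closed subset $Z$, we write $H^j_Z(\MQ)=H^j(Z,i_Z^!\MQ)$.

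\begin{lem}
\label{lem:vanishing}
We have:
\begin{align}
&H^j_{W_\bo}(\MP)=0&&\text{for }j<1-m_n\label{eqn:v1}\\
&H^j_{W_\bo}(\MP_i)=H^j_{W_\bo}(\bbD\MP_i)=0&&\text{for }j<1-m_{n-1}\label{eqn:v2}\\
&H^j_{W_z}(\MP)=0&&\text{for }j<1-m_{n-1}\text{ and }z\in\Sigma\setminus\{\bo\}\label{eqn:v3}\\
&H^j_{W_\bo\setminus W^\reg}(\MP)=0&&\text{for }j\leq 1-m_{n-1}\label{eqn:v4}
\end{align}
\end{lem}

\begin{proof}
Let $\MQ$ be one of $\MP,\MP_i,\bbD\MP_i$, and let $Z\subset O$ be as in \eqref{eqn:Z}. By Lemma \ref{lem:geometry}(3) and the self-duality of $\MK$, the complex $i_O^!\MQ$ has locally constant cohomology sheaves. Since $\MQ$ is perverse, they vanish in degrees less than $-\dim O$. The cohomology of a local system on $O$ with supports in $Z$ vanishes in degrees less than $2(\dim O-\dim Z)$. Therefore:
$$
H^j_Z(\MQ)=0\qquad\text{for }j<\dim O-2\dim Z=1-\delta(X,z')
$$
If $\MQ=\MP$ and $O$ lies outside $W^\reg$, then the range improves by 1, because $\MP$ is an intermediate extension. By Proposition \ref{prop:dimension}, we always have $\delta(X,z')\leq m_n$, and we have $\delta(X,z')\leq m_{n-1}$ unless $z=\bo$ and $z''$ is empty. Filtering $W_z$ by the degree of $z''$, the four claims follow from the long exact sequences of cohomology with supports.
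\end{proof}

\subsection{The upper bound}
\label{sub:upper}

For any constructible complex $\MQ$ on $W$, there is a natural product:
$$
H^j_{W_\bo}(\MQ)\otimes H^{j'}_{W_\bo}(\bbD\MQ)\rightarrow H_{-j-j'}(W_\bo)
$$
As $W_\bo$ is projective, we may define, for $k\geq 1$:
$$
(\omega,\omega')_k=\deg\big(h^{k-1}\cap\omega\omega'\big)
$$
This number vanishes unless $j+j'=2-2k$.

For $\MQ=\MK$ we have $H^*_{W_\bo}(\MK)=H_*(\pi^{-1}W_\bo)$, and $(\omega,\omega')_k$ is the intersection number of $\omega$, $\omega'$ and $h^{k-1}$ on the smooth variety $\tW$. Since $\pr^{-1}(X_\bo)\subset\pi^{-1}W_\bo$, we may regard the classes $\pr^*\eta$ of Proposition \ref{prop:numbers} as elements of $H^*_{W_\bo}(\MK)$. By Lemma \ref{lem:geometry}(1) and the self-intersection formula, the left-hand side of \eqref{eqn:numbers} is:
\begin{equation}
\label{eqn:transport}
(\pr^*\eta,\pr^*\eta')_k
\end{equation}
Decompose the first argument according to \eqref{eqn:decomposition}, and the second according to the dual decomposition. Then \eqref{eqn:transport} becomes a sum of pairings between $\MP$ and $\bbD\MP$, and between $\MP_i$ and $\bbD\MP_i$; note that the shifts $r_i$ cancel. By \eqref{eqn:v1} and \eqref{eqn:v2}, all the degrees which occur in these pairings satisfy $j+j'\geq 2-2m_n$. Hence \eqref{eqn:transport} vanishes for $k>m_n$. By Proposition \ref{prop:numbers}, the pole in Theorem \ref{thm:main} has order at most $m_N(w)$.

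\subsection{Summands supported on $\Sigma$}

For the lower bound we need one more Lemma. It is trivial unless $q$ or $t$ is a root of unity, since otherwise $\Sigma$ is a point.

\begin{lem}
\label{lem:costalk}
Let $\MQ$ be a simple perverse sheaf supported on $\Sigma$, some shift of which is a summand of $\rho_*\MK$. Then every costalk $i_z^!\MQ$ is concentrated in degree $\dim\supp\MQ$.
\end{lem}

\begin{proof}
Stratify $\Sigma$ by recording, for each $g$-orbit in a cycle, its multiplicity and the $T$-orbit in $\bbA^2$ which contains it. For a stratum $S$, ordering the $g$-orbits other than the origin and choosing a point in each gives a finite covering $S'\rightarrow S$. The variety $S'$ is open in a product $\bbA^e$ of coordinate lines and planes, and the covering extends to a finite morphism $\tau:\bbA^e\rightarrow\overline S$.

Call a sheaf on $S$ \emph{good} if its pull-back to $S'$ is an iterated extension of constant sheaves of finite rank. Good sheaves are closed under kernels, cokernels and extensions. Call a variety $\varphi:Y\rightarrow S$ good if all the sheaves $R^j\varphi_!\bbC$ are good. We claim that $(\rho\pi)^{-1}(S)$ is good.

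Let $Y_1\subset\MM$ be the preimage of $S\subset\MU$ under \eqref{eqn:uhlenbeck}. It parametrizes the invariant quotients of $\MO^{\oplus 2}$ whose cycle lies in $S$. Translating the chosen points to the origin trivializes this family over $S'$, so $Y_1$ is good. For the same reason, the part over $S$ of any component of $\MM^{\bbC^*}$ is good. Let $Y_2\subset\MM$ be the set of points whose limit as $s\rightarrow 0$ exists and lies over $S$. By \cite{BB}, it is filtered by affine space bundles over these parts, so it is good. The subset $Y_1\subset Y_2$ is closed, hence $Y_3=Y_2\setminus Y_1$ is good.

Since \eqref{eqn:uhlenbeck} is proper, a point of $\MM$ has a limit if and only if all generators of degree $-1$ vanish on it. It follows that $Y_3$ is the restriction of the $\bbC^*$-bundle $\MM^+\rightarrow\tW$ to $Y_4=(\rho\pi)^{-1}(S)$. Writing $R^j(Y)$ for $R^j\varphi_!\bbC$, we have the Gysin sequence:
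$$
R^j(Y_3)\rightarrow R^{j-2}(Y_4)\rightarrow R^j(Y_4)\rightarrow R^{j+1}(Y_3)\rightarrow R^{j-1}(Y_4)
$$
and the claim follows by induction on $j$.

Consequently, the cohomology sheaves of $\MQ$ are good on every stratum. So $\MQ$ is the intermediate extension of an irreducible good local system on some stratum $S$. Its pull-back to $S'$ has a non-zero section, so this local system is a summand of $\tau_*\bbC_{S'}$. As $\tau$ is finite, $\MQ$ is a summand of $\tau_*\bbC_{\bbA^e}[e]$, all of whose costalks are concentrated in degree $e=\dim S$.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Subsection \ref{sub:upper}, it remains to find a non-zero number \eqref{eqn:transport} with $k=m_N(w)$, assuming that $k\geq 1$. Choose $n\leq N$ such that $m_{n-1}<m_n=k$, and put:
$$
H=H^{1-k}_{W_\bo}(\MP)
$$

\emph{Step 1: the space $H$.} Since $2-k\leq 1-m_{n-1}$, formula \eqref{eqn:v4} shows that restriction to $W^\reg$ is an isomorphism:
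$$
H\cong H^{1-k}_{W_\bo\cap W^\reg}(\MP)=\bigoplus_{X\subset\Hilb_n^g}H^{\mathrm{BM}}_{\dim O+k-1}(\bbP^\circ_{X,\bo})
$$
where $O$ is the piece which contains $\bbP^\circ_{X,\bo}$. By Lemma \ref{lem:geometry}(2) and Proposition \ref{prop:dimension}, a summand vanishes unless $\delta(X,\bo)=k$, and at least one $X$ has this property. For such $X$, the summand has a basis given by the top-dimensional irreducible components of $\bbP^\circ_{X,\bo}$. Each of them is the part of $\pr^{-1}(C)$ over $W^\reg$, for an irreducible subvariety $C\subset X_\bo$. We conclude that $H\neq 0$, and that $H$ is spanned by the $\MP$-components of classes $\pr^*[C]$ of degree $1-k$. This holds both for the decomposition \eqref{eqn:decomposition} and for its dual.

\emph{Step 2: the form $(\cdot,\cdot)_k$ is non-zero on $H$.} Let $\MG=\rho_*\MP$, so that $H=H^{1-k}(i_\bo^!\MG)$. Decompose $\MG$ into shifts of simple perverse sheaves, and let $\MQ[r]$ be a summand which contributes to $H$. Thus $H^{1-k+r}(i_\bo^!\MQ)\neq 0$.

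Suppose that $\supp\MQ$ has positive dimension. Then the costalks of $\MQ$ lie in positive degrees, so $r\geq k\geq 1$. Outside $\Sigma$ the map $\rho$ is finite and $\MG$ is perverse, so $\MQ$ is supported on $\Sigma$. By Lemma \ref{lem:costalk}, we have $1-k+r=\dim\supp\MQ$. This is also the degree in which $\MQ$ has a non-zero costalk at a general point $z\neq\bo$ of its support. Hence $H^{1-k}_{W_z}(\MP)\neq 0$, which contradicts \eqref{eqn:v3}.

Therefore $\MQ$ is the skyscraper sheaf at $\bo$, and it is a summand of ${}^p\MH^{1-k}(\MG)$. Let $\omega\in H$ be the corresponding class. By the relative hard Lefschetz theorem, $h^{k-1}\omega$ has a non-zero component in the skyscraper summands of ${}^p\MH^{k-1}(\MG)$. On such summands the map $i_\bo^!\rightarrow i_\bo^*$ is an isomorphism, so the image of $h^{k-1}\omega$ in $H^{k-1}(i_\bo^*\MG)$ is non-zero. By Verdier duality, this last space is dual to $H$, and the image in question is the functional $(\omega,\cdot)_k$.

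\emph{Step 3: conclusion.} By Steps 1 and 2, there are classes $\pr^*[C]$ and $\pr^*[C']$ whose $\MP$-components pair non-trivially. The summands $\MP_i$ do not contribute to their pairing, by \eqref{eqn:v2} and the inequality $k>m_{n-1}$. So $(\pr^*[C],\pr^*[C'])_k\neq 0$. In particular, $C$ and $C'$ lie in the same component $X$, because the varieties $\bbP_X$ are disjoint. Proposition \ref{prop:numbers} now gives a pole of order $k$.
\end{proof}

\section{Computing the orders of the poles}
\label{sec:computing}

We now prove Theorem \ref{thm:closed}. The inequalities $m_N(w)\leq M_N(w)\leq D_N(w)$ follow from Theorem \ref{thm:main} and Lemma \ref{lem:integral}. If neither $q$ nor $t$ is a root of unity, then $M_N(w)=m_N(w)$.

\subsection{The semisimple cases}

\begin{proof}[Proof of Theorem \ref{thm:closed}(a)]
Under these hypotheses, the multiset of weights $\{\chi_\square\}$ determines $\la$. The commuting operators $\Delta_r$ from Lemma \ref{lem:integral} therefore have simple joint spectrum in each degree, and $F(u)$ is diagonal in a basis independent of $u$. By Proposition \ref{prop:reduction}, $M_N(w)=\max_{|\la|\leq N}\pol_wf_\la$. This expression is symmetric in $q_1$ and $q_2$, so we may assume that $q_2$ is not a root of unity. Then all solutions of $q_1^jq_2^i=w$ have the same $i$. If $D_N(w)>0$, the rectangle with $i$ rows and $\lfloor N/i\rfloor$ columns gives a pole of order $D_N(w)$.
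\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}(b)]
Two integer solutions $(i,j)$ of $q_1^jq_2^i=w$ differ by a multiple of $(b,a)$, whereas $\la_i+\la_{i+1}$ is non-increasing in $i$. So a non-empty $w$-admissible partition is a rectangle $\la=(j^i)$, where $(i,j)$ is a solution. Consider the solutions $(i',j')$ with $0\leq i'\leq i$ and $0\leq j'\leq j$. The factors $u-w$ in the denominator of $f_{2\la}$ correspond to those with $i'j'\neq 0$, and the factors in the numerator correspond to those different from $(i,j)$. Thus $\pol_wf_{2\la}$ is 0 if there is a non-negative solution with $i'j'=0$, and is 1 otherwise.
\end{proof}

\subsection{The resonant case}

\begin{proof}[Proof of Theorem \ref{thm:closed}(c)]
Here $q_1^a=q_2^b$. Set $\deg x=1/a$ and $\deg y=1/b$, so that eigenvectors of $g$ are homogeneous and the weight $w$ has degree $\sigma$. All invariant ideals are supported at the origin. By Proposition \ref{prop:dimension}, for $k\geq 1$ we have $m_N(w)\geq k$ if and only if some ideal \eqref{eqn:ci}, of colength between 1 and $N$, satisfies:
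$$
\delta:=\dim X+\rk\MA-\rk\MB\geq k
$$
Let $w_1,w_2$ be the weights of $\phi,\psi$, and assume that $s=\deg\phi\leq\sigma/2$. The colength of $I$ is $ab\,s(\sigma-s)$, which increases with $s$. The socle is the top degree part of $\hO/I$, so $\rk\MA=1$ and $\MB=0$. The tangent space $\mathrm{Hom}(I,\hO/I)^g$ to $X$ is the direct sum of the parts of $\hO/I$ of weights $w_1$ and $w_2$. Writing $P(v)$ for the number of monomials of weight $v$, the Koszul resolution gives:
$$
\delta=P(w_1)+P(w_2)-1-P(w_1/w_2)-P(w_2/w_1)
$$

Write $\phi=x^jy^i\phi_0(x^a,y^b)$, with $0\leq j<a$, $0\leq i<b$ and $\phi_0$ a binary form of degree $e$. Since $\phi$ and $\psi$ are coprime, $j\in\{0,j_0\}$ and $i\in\{0,i_0\}$. We have $P(q_1^Jq_2^I)=\lfloor J/a\rfloor+\lfloor I/b\rfloor+1$ whenever $J/a+I/b\geq 0$. Denoting by $[\,\cdot\,]$ the truth value of a statement, we obtain:
$$
P(w_1)=e+1,\qquad P(w_2)-P(w_2/w_1)=e+[j\neq 0]+[i\neq 0],\qquad P(w_1/w_2)=[w_1=w_2]
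$$
and therefore:
\begin{equation}
\label{eqn:resonant}
\delta=2e+[j\neq 0]+[i\neq 0]-[w_1=w_2],\qquad s=e+\frac ja+\frac ib
\end{equation}
It follows that $\delta\geq k$ implies $s\geq s_k$. It also implies $k\leq d$, because $D_N(w)\leq d$ for all $N$.

Conversely, let $k\leq d$. Then $2s_k\leq k-1+\alpha+\beta\leq\sigma$. Write $s_k=e+j/a+i/b$ with $j\in\{0,j_0\}$, $i\in\{0,i_0\}$ and $2e+[j\neq 0]+[i\neq 0]=k$. Then $e\leq d-1$, and we take the coprime polynomials:
$$
\phi=x^jy^i(x^a+y^b)^e,\qquad\psi=x^{j_0-j}y^{i_0-i}(x^a-y^b)^{d-1-e}
$$
If $j=a$ or $i=b$, absorbing that factor into $\phi_0$ only increases $2e+[j\neq 0]+[i\neq 0]$. So \eqref{eqn:resonant} gives $\delta\geq k$, unless $w_1=w_2$. In the latter case, coprimality forces $\phi$ and $\psi$ to be forms in $x^a,y^b$ of degree $\sigma/2=(d+1)/2$, and \eqref{eqn:resonant} gives $\delta=d\geq k$. Hence a pole of order $\geq k$ first appears in degree $ab\,s_k(\sigma-s_k)$.
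\end{proof}

\begin{ex}
Let $qt=-1$ with $q$ generic, and let $w=q^3t^{-1}=qt^{-3}$. Then $a=b=d=2$ and $\alpha=\beta=\frac12$. Two poles of the generic $R$-matrix collide at $w$ in degree 3, but the resulting pole is still simple. It becomes double in degree 4.
\end{ex}

\subsection{Roots of unity}

To compare $\MF$ with $\oF$, we use a factorization of Macdonald polynomials of the kind established by Descouens and Morita \cite{DM}. We include a short proof of the form that we need. Let $e_k^{(\ell)}$ be the $k$-th elementary symmetric function of the $\ell$-th powers of the variables.

\begin{lem}
\label{lem:frobenius}
If $q$ is a root of unity of order $\ell$, then for all $t\in\bbC^*$ and $G\in\MF$:
$$
F(u)\big(e_k^{(\ell)}G\big)=\frac{u^\ell-1}{u^\ell-t^{-k\ell}}\cdot e_k^{(\ell)}\,F(u)G
$$
\end{lem}

\begin{proof}
By Lemma \ref{lem:integral} we may take $t$ generic, so that the $P_\la$ are defined. By \eqref{eqn:telescope}, it suffices to show that $P_{\la+(\ell^k)}=e_k^{(\ell)}P_\la$. In the Pieri rule \cite[VI.6]{Mac}, the coefficient with which $e_rP_\la$ contains the term obtained by adding a box to each row in an $r$-element set $J$ is:
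$$
\prod_{i<j,\ i\notin J,\ j\in J}\frac{(1-q^{\la_i-\la_j}t^{j-i-1})(1-q^{\la_i-\la_j-1}t^{j-i+1})}{(1-q^{\la_i-\la_j}t^{j-i})(1-q^{\la_i-\la_j-1}t^{j-i})}
$$
This expression only depends on the numbers $q^{\la_i}$, and it vanishes if the result is not a partition. So the linear map $P_\la\mapsto P_{\la+(\ell^k)}$ commutes with multiplication by every $e_r$, and is therefore multiplication by $P_{(\ell^k)}$.

The function $e_k^{(\ell)}$ equals $P_{(\ell^k)}$ plus a combination of $P_\mu$ with $\mu<(\ell^k)$ in the dominance order. It is invariant under all $q$-shifts of the variables, so the first Macdonald operator acts on it with the same eigenvalue as on 1. As $t$ is generic, all parts of any $\mu$ which occurs are divisible by $\ell$. No such $\mu$ is smaller than $(\ell^k)$, so $e_k^{(\ell)}=P_{(\ell^k)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}(d)]
If $q$ and $t$ both have order $\ell$, then $\oF=\MF'$ and $\MF=\MF'\otimes\bbC[e_1^{(\ell)},e_2^{(\ell)},\dots]$. The operator $F(u)$ preserves $\MF'$, and it commutes with multiplication by the $e_k^{(\ell)}$ by Lemma \ref{lem:frobenius}. So it has the same poles on $\MF$ and on $\oF$ in degree $\leq N$, and we conclude by Proposition \ref{prop:reduction} and Theorem \ref{thm:main}.
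\end{proof}

\begin{ex}
Let $qt=1$. The partition $\la=(k,k-1,k-1,\dots,1,1)$ of $k^2$ is $q^{2k}$-admissible, and:
$$
f_{2\la}(u)=\frac{(u-1)\prod_{e=1}^{2k-2}(u-q^e)^2}{(u-q^{2k-1})^{k-2}(u-q^{2k})^{2k-1}(u-q^{2k+1})^{k}}
$$
If $q$ has order $\ell\geq 3$ and $\ell$ divides $k$, we get $m_{k^2}(1)\geq 2k(1-2/\ell)$. So at roots of unity, the order of the pole at a single point can be unbounded.
\end{ex}

We end with the case which is missing from Theorem \ref{thm:closed}. There, the bosons which were removed in \eqref{eqn:reduced} can produce additional poles.

\begin{prop}
\label{prop:different}
Let $q_1,q_2$ be roots of unity of orders $\ell_1,\ell_2$, and let $k\geq 1$. Suppose that $c=k\ell_1$ with $w^{\ell_1}=q_2^{k\ell_1}\neq 1$, or that $c=k\ell_2$ with $w^{\ell_2}=q_1^{k\ell_2}\neq 1$. Then:
\begin{equation}
\label{eqn:different}
M_N(w)\geq\max_{0\leq r\leq N/c}\big(m_{N-rc}(w)+r\big)
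\end{equation}
\end{prop}

\begin{proof}
In the first case, multiplication by $e_k^{(\ell_1)}$ is injective and raises the degree by $c$. By Lemma \ref{lem:frobenius}, it raises the order of the pole of $F(u)G$ at $w$ by 1, and \eqref{eqn:different} follows. The second case reduces to the first. Indeed, $P_\la(q,t)$ and $P_{\la'}(t,q)=P_{\la'}(t^{-1},q^{-1})$ are dual bases for a scalar product which does not depend on the parameters \cite[VI.4 and VI.5]{Mac}. So exchanging $q_1$ and $q_2$ transposes $F(u)$, and does not change $M_N(w)$.
\end{proof}

For $\ell_1\neq\ell_2$, we do not know whether \eqref{eqn:different} is always an equality when $c$ is chosen as small as possible, nor whether $M_N(w)=m_N(w)$ when no such $c$ exists.

\end{document}
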